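\documentclass[a4paper,onecolumn,nofootinbib,pre]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{The closest vector problem on cycle codes: exact distortion and half-integer cavity fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the distance between a random binary vector and the solution set of a sparse linear system in which every variable enters at most two equations.
We determine this distance rigorously in the thermodynamic limit, for locally tree-like systems with a prescribed degree profile.
The limit is given by the minimal energy of a kink in a one-dimensional chain with a double-well potential.
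It equals the largest Replica Symmetric prediction at zero temperature, and this largest value is reached with cavity fields that are multiples of $1/2$.
We then examine the prediction of Braunstein, Budzynski, Crotti and Ricci-Tersenghi, which uses integer fields.
We prove that it is exact for regular codes with checks of degree $3$ or $4$, and strictly too small at every rate $R\ge3/5$ of their ensemble.
This accounts for the high-rate discrepancy that they left open.
For regular codes of degree $k\ge6$ the correct fields are odd multiples of $1/2$, and the distortion is $1/(2k)+1/(k2^k)$ up to an error of at most $2/(k2^{k^2})$.
\end{abstract}
\maketitle

\section{Introduction}

The binary Closest Vector Problem (CVP) asks for the element of a linear subspace of $\mathrm{GF}(2)^n$ that lies nearest to a given vector.
When the subspace is defined by sparse parity checks and the vector is random, this is the ground-state problem of a diluted spin model in a random field.
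The cavity method predicts the optimal distance, but its equations may have several solutions, and the method does not certify any of them.

In this work we study cycle codes, in which each variable belongs to at most two checks.
We prove that the optimal distance has a limit, we give a formula for it, and we identify the solution of the cavity equations that produces it.

\subsection{Compression}

A linear code of dimension $Rn$ compresses a source vector by replacing it with the nearest codeword.
The fraction of bits changed is the distortion.
Cycle codes were used for this purpose in \cite{BKZ}, and they are attractive because in the binary case the nearest codeword can be found in polynomial time.
Indeed, if checks are drawn as vertices and variables as links, the codewords are the subgraphs with even degrees.
The smallest set of bits to change is then a minimum $T$-join, that is, a smallest subgraph whose odd-degree vertices are the set $T$ of checks violated by the source \cite{EJ,NH}.
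Our results therefore also give the size of the minimum $T$-join for a uniformly random even set $T$ in a connected, locally tree-like graph.

\subsection{Relation with previous works}

The closest work is that of Braunstein, Budzynski, Crotti and Ricci-Tersenghi \cite{BBCR}.
They solved cycle codes partially: they proved that a fixed point of Max-Sum is optimal when the optimum is unique, and they gave an exact greedy algorithm.
For the value of the distortion they used the zero-temperature Replica Symmetric (RS) cavity method with integer fields.
This prediction agrees with their experiments up to $R=0.6$, departs from them at higher rates, and eventually violates Shannon's bound.
An extrapolation from positive temperature restored the agreement.
They left the explanation open, and suggested either replica symmetry breaking or a failure to exchange the thermodynamic and zero-temperature limits.
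We show that the ground-state energy is given by a zero-temperature RS solution at every rate. What fails is the restriction to integer fields.

Other rigorous results on cycle codes concern the worst source vector \cite{SZ,Frank}, or the decoding of a slightly corrupted codeword \cite{DZ,Apte}.
We know of no earlier determination of the distortion for a uniform source.

Several of our tools come from the theory of matchings.
The size of a maximum matching is determined by the local structure of the graph, because augmenting paths can be taken short \cite{EL}.
On random graphs it is given by a variational formula \cite{KS,BLS}, and the cavity method needs an intermediate value of the field on the Karp--Sipser core \cite{ZM}.
Aldous \cite{Aldous} introduced the construction of an optimal configuration from stationary messages on an infinite tree.
Enriquez, Liu, M\'enard and Perchet proved that, for matchings with atomless weights, every solution of the distributional equation is optimal \cite{ELMP1}, and they treated equal weights by perturbation \cite{ELMP2}.
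Section~\ref{sec:exact} adapts these ideas to parity checks, together with the reparametrization of the energy by Max-Sum messages \cite{WJW}.
The ordering argument in Claim~\ref{cl:ground} is that of Aubry and Le Daeron for Frenkel--Kontorova chains \cite{ALD}.
The new ingredient is the identity between the Bethe energy and the energy of a kink. It selects the correct solution in the presence of ties and makes it explicit.

\subsection{Organization}

Section~\ref{sec:def} defines the model and the cavity equations.
Section~\ref{sec:main} states the results and proves the formula for the distortion.
Section~\ref{sec:phase} determines the nature of the cavity fields as the degree increases.
Appendix~\ref{app:repair} shows that a few violated checks can be repaired at small cost.
Appendices~\ref{app:low} and~\ref{app:high} contain the estimates for small and large degrees.

\section{Definition of the model and cavity formalism}
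\label{sec:def}

\subsection{Definition of the model}

Let $\cG=(V,F,E)$ be a factor graph with $n$ variables $i\in V$ and $m$ checks $a\in F$.
We write $\partial i,\partial a$ for neighborhoods and $d_i,d_a$ for degrees.
Each variable has degree $1$ (a leaf) or $2$, and each check has degree between $2$ and a fixed $k_{\max}$.
For $\sigma\in\{-1,1\}^V$, set $\omega_a(\sigma)=1$ if $\prod_{i\in\partial a}\sigma_i=-1$, and $\omega_a(\sigma)=0$ otherwise.
The codewords are the configurations with $\omega_a=0$ for all $a$.
The source bits $s_i$ are independent and uniform in $\{-1,1\}$, and the distortion is
\begin{equation}
D(\cG,s)=\frac12-\frac1{2n}\max_{\sigma\ \mathrm{codeword}}\sum_{i}s_i\sigma_i .
\label{eq:dist}
\end{equation}
As in \cite{BBCR}, we also use soft constraints of strength $J$, with objective
\begin{equation}
O_J(\sigma)=\sum_i s_i\sigma_i-2J\sum_a\omega_a(\sigma).
\end{equation}
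The value $J=\infty$ means that only codewords are allowed.

\subsection{Ensemble of instances}

Let $P=\{p_2,\dots,p_{k_{\max}}\}$ be the degree profile of the checks, with $p_2<1$, and let $\Lambda=\{\lambda_1,\lambda_2\}$ be that of the variables, with $\lambda_2>0$. We set
\begin{equation}
\bar k=\sum_k kp_k,\qquad \tilde p_k=\frac{kp_k}{\bar k},\qquad
\phi(z)=\sum_k\tilde p_kz^{k-1},\qquad \ell=\frac{\lambda_1}{\lambda_1+2\lambda_2}.
\end{equation}
Thus $\ell\in[0,1)$ is the fraction of edges that end on a leaf, and the design rate is $R=1-2/[\bar k(1+\ell)]$.

Let $\mathcal T$ be the following random tree, grown in both directions from a root edge $o$.
A check reached by an edge has $k-1$ further edges with probability $\tilde p_k$.
A variable reached by an edge is a leaf with probability $\ell$, and otherwise has one further edge.
We say that a sequence $\cG_n$ \emph{converges locally} to $\mathcal T$ if, for every fixed radius, the neighborhood of a uniform edge converges in law to that of $o$.
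In that case $n/|E|\to(1+\ell)/2$.

Random graphs with profiles $(\Lambda,P)$ converge locally to $\mathcal T$ in probability \cite{MM}.
Deterministic regular graphs of diverging girth are another example.

\subsection{Max-Sum equations and Bethe energy}

The Max-Sum equations are
\begin{equation}
h_{i\to a}=s_i+\sum_{b\in\partial i\setminus a}u_{b\to i},\qquad
u_{a\to i}=\sign\Big(\prod_{j\in\partial a\setminus i}h_{j\to a}\Big)
\min\Big(J,\min_{j\in\partial a\setminus i}|h_{j\to a}|\Big).
\label{eq:MS}
\end{equation}
Their RS version is the pair of identities in law
\begin{equation}
h\overset{d}{=}s+\chi u,\qquad
u\overset{d}{=}\sign(h_1\cdots h_{k-1})\min(J,|h_1|,\dots,|h_{k-1}|).
\label{eq:RS}
\end{equation}
Here $k$ has law $\tilde p$, $\chi$ is Bernoulli with mean $1-\ell$, the $h_j$ are copies of $h$, and the variables on each right-hand side are independent.

By a \emph{solution} we mean a symmetric law $\mu$ for $u$, with finite first moment, that satisfies \eqref{eq:RS} for some $J\in(0,\infty]$.
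The Bethe value of the objective per edge and the predicted distortion are
\begin{align}
B(\mu)&=\E|h|-\frac1{\bar k}\,\E\min(J,|h_1|,\dots,|h_k|)-\frac{1-\ell}2\,\E|s+u+u'|,
\label{eq:B}\\
D^{\rm rs}(\mu)&=\frac12-\frac{B(\mu)}{1+\ell}.
\end{align}
In \eqref{eq:B} the degree $k$ has law $P$, and $u'$ is an independent copy of $u$.
The prediction of \cite{BBCR} is $D^{\rm rs}(\mu)$ for a solution supported on $\Z$.

\section{The exact distortion of cycle codes}
\label{sec:main}

\subsection{Results and comparison with the cavity prediction}

Let $\psi(z)=\int_0^z\phi^{-1}(y)\,\dd y$, and define on $[-1,1]$ the potential
\begin{equation}
W(v)=\psi(1-|v|)-\tfrac12(1-|v|)^2 .
\end{equation}
Since $\phi(z)<z$ on $(0,1)$, it is positive on $(-1,1)$ and vanishes at $\pm1$.
For checks of fixed degree $k$ one has $\psi(z)=\frac{k-1}{k}z^{k/(k-1)}$.

A \emph{kink} is a sequence $v\in[-1,1]^{\Z}$ with $v_j\to\pm1$ as $j\to\pm\infty$.
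Let $f_j$ be $-1$ for $j\le-2$, $0$ for $j\in\{-1,0\}$, and $1$ for $j\ge1$.
The energy of a kink and its minimal value are
\begin{equation}
K(v)=\sum_{j\in\Z}\Big[\frac{1-\ell}{4}(v_{j+1}-v_j)^2+W(v_j)+\frac{\ell}{2}(v_j-f_j)^2\Big],
\qquad \kappa=\inf_vK(v).
\label{eq:K}
\end{equation}
Without leaves, \eqref{eq:K} is a translation-invariant chain of Frenkel--Kontorova type. The leaves pin the kink at the origin.

\begin{claim}[Main result]\label{cl:main}
If $\cG_n$ converges locally to $\mathcal T$, then $D(\cG_n,s)$ converges in probability and in expectation to
\begin{equation}
D=\frac{1-\kappa}{2(1+\ell)} .
\label{eq:main}
\end{equation}
Moreover $D=\max_\mu D^{\rm rs}(\mu)$, where $\mu$ runs over all solutions. The maximum is attained with $J=\infty$ by a solution supported on $\frac12\Z$.
\end{claim}

The same limit follows for random graphs with profiles $(\Lambda,P)$, by passing to subsequences along which the local convergence is almost sure.
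Claim~\ref{cl:main} thus covers both ensembles of binary cycle codes considered in \cite{BBCR}.
We call a solution \emph{exact} if $D^{\rm rs}(\mu)=D$, and we write $D_k$ for $D$ when $\ell=0$ and $p_k=1$.

\begin{claim}[Nature of the fields]\label{cl:phase}
Let $\ell=0$.
\begin{enumerate}
\item[(a)] For the profiles $P=\{p_k,p_{k+1}\}$ with $R\ge3/5$, the supremum of $D^{\rm rs}$ over all solutions supported on $\Z$ is strictly smaller than $D$.
\item[(b)] For fixed degree $k=3$ or $k=4$, there is a unique solution with $J=\infty$ supported on $\Z$, and it is exact.
\item[(c)] For fixed degree $k=5$, every exact solution supported on $\frac12\Z$ gives positive weight to both $\Z$ and $\Z+\frac12$.
\item[(d)] For fixed degree $k\ge6$, every exact solution supported on $\frac12\Z$ is supported on $\Z+\frac12$, and
\begin{equation}
0\le D_k-\frac1{2k}-\frac1{k2^k}\le\frac{2}{k2^{k^2}} .
\label{eq:Dk}
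\end{equation}
\end{enumerate}
\end{claim}

Part (a) includes the whole range in which a discrepancy was reported in \cite{BBCR}, and it shows that the error is always an underestimate.
In part (b), solving the recursion \eqref{eq:rec} below by hand gives $D_3\approx0.2096$ and $D_4\approx0.1415$.
Part (d) gives, for instance, $D_6=11/128$ up to an error smaller than $10^{-11}$.

\subsection{From cavity fields to kinks}

Define the increasing bijection of $[-1,1]$
\begin{equation}
\Gamma(x)=\sign(x)\,\big[1-\phi(1-|x|)\big],
\end{equation}
so that $W'(v)=\Gamma^{-1}(v)-v$.
To a solution $\mu$ we attach the profile $v(t)=2\Prob(u\le t)-1$.
Sampling it on a shifted copy of $\Z$ gives a kink $v^t=(v(t+j))_{j\in\Z}$.

\begin{claim}\label{cl:identity}
Every solution satisfies
\begin{equation}
2B(\mu)=\ell+\int_0^1K(v^t)\,\dd t .
\label{eq:identity}
\end{equation}
In particular $B(\mu)\ge(\ell+\kappa)/2$, with equality if and only if $v^t$ minimizes $K$ for almost every $t$.
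\end{claim}

\begin{proof}
The profiles of $s$, of $s+u$ and of $h$ are respectively
\[
f(t)=f_{\lfloor t\rfloor},\qquad \bar v(t)=\tfrac12[v(t-1)+v(t+1)],\qquad x(t)=(1-\ell)\bar v(t)+\ell f(t).
\]
All profiles are nondecreasing and odd almost everywhere, so $xv\ge0$.
Put $g=1-|x|$ and $z=1-|v|$. For $t\ge0$ these are $\Prob(|h|>t)$ and $\Prob(|u|>t)$.
Equation \eqref{eq:RS} says that, almost everywhere,
\begin{equation}
v(t)=\Gamma(x(t))\ \text{ for }|t|<J,\qquad |v(t)|=1\ \text{ for }|t|>J .
\label{eq:profile}
\end{equation}
The three expectations in \eqref{eq:B} are integrals over the real line:
\[
2\E|h|=\int g,\qquad
2\E\min(J,|h_1|,\dots,|h_k|)=\int_{-J}^J\sum_kp_kg^k,\qquad
2\E|s+u+u'|=\int(1-\bar vv).
\]
For the last one we used the symmetry of $u'$ and the identity $\E|X-Y|=\int[F_X(1-F_Y)+F_Y(1-F_X)]$ for independent variables with distribution functions $F_X,F_Y$.

For $|t|<J$ we have $z=\phi(g)$, hence $\bar k^{-1}\sum_kp_kg^k=\int_0^g\phi=gz-\psi(z)$.
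For $|t|>J$ the expression $gz-\psi(z)$ vanishes. Therefore
\[
2B=\int\Big[g-gz+\psi(z)-\frac{1-\ell}2(1-\bar vv)\Big].
\]
Substitute $g-gz=|v|-xv$ and $\psi(z)=W(v)+\frac12(1-|v|)^2$. The integrand becomes
\[
W(v)+\frac{1-\ell}2(v^2-\bar vv)+\frac\ell2(v-f)^2+\frac\ell2(1-f^2).
\]
Now $\int(1-f^2)=2$. Since $v$ is bounded and monotone, $v(t+1)-v(t)$ is integrable, and a shift of variable gives $\int(v^2-\bar vv)=\frac12\int[v(t+1)-v(t)]^2\dd t$.
Splitting the line into unit intervals yields \eqref{eq:identity}.
\end{proof}

To reach the bound of Claim~\ref{cl:identity}, we must assemble minimizing kinks into the profile of a symmetric probability law.
This is possible because minimizers do not cross.

\begin{claim}\label{cl:ground}
The infimum $\kappa$ is attained, and there is a solution with $J=\infty$, supported on $\frac12\Z$, such that $B(\mu)=(\ell+\kappa)/2$.
\end{claim}

\begin{proof}
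\emph{Existence.} A sharp step has finite energy, so $\kappa<\infty$. Take a minimizing sequence.
If $\ell>0$, extract a pointwise limit. By Fatou's lemma its energy is at most $\kappa$, and the pinning term forces it to be a kink.

If $\ell=0$, first translate each kink so that $0$ is the first index with $v_j\ge0$.
Then replace $v_j$ by $|v_j|$ for $j\ge0$, which does not increase $K$.
A pointwise limit has energy at most $\kappa$, so $|v_j|\to1$ in both directions, and the signs make it a kink.
This minimizer satisfies $v_{-1}\le0\le v_0$.

The derivative of $K$ with respect to $v_j$ is $\Gamma^{-1}(v_j)-x_j$, with $x_j\in[-1,1]$ defined below. Hence every minimizer satisfies
\begin{equation}
v_j=\Gamma(x_j),\qquad x_j=\frac{1-\ell}2(v_{j-1}+v_{j+1})+\ell f_j .
\label{eq:EL}
\end{equation}
If two ordered minimizers agree at one site, \eqref{eq:EL} forces them to agree at the neighboring sites, and thus everywhere.

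\emph{Ordering.} Write $K_f$ to display the pinning sequence, and let $(\tau v)_j=v_{j+1}$.
Suppose that $v$ minimizes $K_f$ and $v'$ minimizes $K_{f'}$, where $f'$ is $f$ or $\tau f$. Note that $f\le f'$.
The inequality
\[
(a\wedge a'-b\wedge b')^2+(a\vee a'-b\vee b')^2\le(a-b)^2+(a'-b')^2
\]
gives $K_f(v\wedge v')+K_{f'}(v\vee v')\le K_f(v)+K_{f'}(v')$.
So $v\wedge v'$ minimizes $K_f$ and $v\vee v'$ minimizes $K_{f'}$.
Comparing the ordered minimizers $v\wedge v'$ and $v$, we get
\begin{equation}
\text{either }v\le v'\text{ everywhere, or }v'<v\text{ everywhere.}
\label{eq:alt}
\end{equation}

Now let $v$ be the minimizer constructed above, and let $v^*_j=-v_{-1-j}$ be its mirror image, which also minimizes $K_f$.
The shifts $\tau v$ and $\tau v^*$ minimize $K_{\tau f}$.
Apply \eqref{eq:alt} to the pairs $(v,\tau v^*)$ and $(v^*,\tau v)$.
If $\ell=0$, the second alternative fails at $j=-1$, because $v_{-1}\le0\le v_0$.
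If $\ell>0$, it would make one kink minimize both $K_f$ and $K_{\tau f}$, contradicting \eqref{eq:EL} at $j=0$.
Hence $v\le\tau v^*$ and $v^*\le\tau v$.
By \eqref{eq:alt} the kinks $v$ and $v^*$ are also ordered. Exchanging their names if necessary,
\[
v_j\le v_j^*\le v_{j+1}\qquad\text{for all }j .
\]

\emph{Assembly.} Set $v(t)=v_j$ on $[j,j+\frac12)$ and $v(t)=v^*_j$ on $[j+\frac12,j+1)$.
This function is nondecreasing, right-continuous, odd almost everywhere, and goes from $-1$ to $1$.
It is the profile of a symmetric law $\mu$ on $\frac12\Z$, and \eqref{eq:EL} gives \eqref{eq:profile} with $J=\infty$.
For large $j$, monotonicity and \eqref{eq:EL} give $1-v_j\le\phi(1-v_{j-1})$.
As $\phi'(0)=\tilde p_2<1$, the tail decays at least geometrically and $\mu$ has a finite first moment.
Each $v^t$ with $t\in[0,1)$ is $v$ or $v^*$, so Claim~\ref{cl:identity} concludes.
\end{proof}

\subsection{Exactness of the best Max-Sum fixed point}
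\label{sec:exact}

We compare two objects on the tree $\mathcal T$: a limit of optimal configurations, and a stationary solution of the Max-Sum equations.
We first recall the framework in which this comparison is made.

\subsubsection{Decorated trees}

A random marked graph with a root edge $o$ is \emph{unimodular} if $\E\sum_eM(o,e)=\E\sum_eM(e,o)$ for every nonnegative isomorphism-invariant function $M$ of the marked graph and two of its edges.
We use the following standard facts \cite{AL}.
Finite graphs with a uniform root are unimodular, and so are their local weak limits.
Independent marks preserve unimodularity, and it is enough to check the definition for adjacent edges.
The definition implies an \emph{averaging rule}: if the edges are partitioned invariantly into finite classes and $\gamma_e$ is an invariant integrable function, then $\E\gamma_o$ equals the expected average of $\gamma$ over the class of $o$.

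Give each variable an independent label $\xi_i$, uniform in $[0,1]$.
In this subsection the field is $s_i=\pm(1+\delta\xi_i)$, with an independent uniform sign and $\delta\ge0$.
Definitions \eqref{eq:RS} and \eqref{eq:B} apply unchanged, and $\delta=0$ is the original model.
The labelled tree has almost surely no nontrivial automorphism, so the conditional law of a unimodular decoration given the labelled tree does not depend on the root.
Consequently, two unimodular decorations sampled independently given the labelled tree are jointly unimodular.

The first decoration comes from the finite graphs.
Let $\hat\sigma^{(n)}$ maximize $O_J$ on $\cG_n$.
Degrees and marks are bounded, so every subsequence has a further subsequence along which the marked graphs converge to a unimodular configuration $\hat\sigma$ on the labelled tree.
Along it, $\E\max O_J/|E|$ converges to $\val(\hat\sigma)$, where for $o=(i,a)$
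\begin{equation}
\val(\sigma)=\E\Big[\frac{s_i\sigma_i}{d_i}-\frac{2J\omega_a(\sigma)}{d_a}\Big].
\end{equation}
Flipping finitely many variables of $\hat\sigma$ cannot increase $O_J$, since this is a closed local condition satisfied by each $\hat\sigma^{(n)}$.

The second decoration comes from a solution $\mu$, as in \cite{Aldous}.
Cut the tree at depth $r$, let the boundary checks send independent messages of law $\mu$, and compute the other messages by \eqref{eq:MS}, first inward and then outward.
By \eqref{eq:RS} these laws are consistent in $r$, so Kolmogorov's theorem gives a solution of \eqref{eq:MS} on the whole tree.
Seen from the root check, or from the root variable, the branches with their inward messages are independent and identically distributed, and the outward messages are functions of them.
The law is therefore invariant under permuting the edges at either end of $o$, and it is unimodular.

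\subsubsection{Splitting the objective among the checks}

Let $b_i=h_{i\to a}+u_{a\to i}$ be the belief of $i$, which does not depend on $a\in\partial i$.
For each check define
\begin{equation}
H_a(\sigma)=\sum_{i\in\partial a}h_{i\to a}\sigma_i-2J\omega_a(\sigma),\qquad
L_a(\sigma)=H_a(\sigma)-\frac12\sum_{i\in\partial a:\,d_i=2}b_i\sigma_i .
\end{equation}
The coefficients of $\sigma_i$ in the functions $L_a$, $a\in\partial i$, add up to $s_i$.
Indeed $h_{i\to a}=s_i$ for a leaf, and $h_{i\to a}+h_{i\to a'}-b_i=s_i$ if $\partial i=\{a,a'\}$.
Apply the averaging rule first to the edges of each variable, then to the edges of each check.
For any configuration that is jointly unimodular with the messages, this gives
\begin{equation}
\val(\sigma)=\E\big[L_a(\sigma)/d_a\big].
\label{eq:split}
\end{equation}

Let $\sigma^a\in\{-1,1\}^{\partial a}$ be a maximizer of $H_a$.
By \eqref{eq:MS},
\begin{equation}
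\max_{\sigma_i=1}H_a-\max_{\sigma_i=-1}H_a=2b_i ,
\label{eq:maxmarg}
\end{equation}
so that $b_i\sigma^a_i=|b_i|$.
Also, $\max H_a$ equals $\sum_i|h_{i\to a}|$, reduced by $2\min(J,\min_i|h_{i\to a}|)$ when the product of the incoming fields is negative.
These fields are independent and symmetric, and $d_a$ has law $\tilde p$.
Hence $\E[\max H_a/d_a]$ gives the first two terms of \eqref{eq:B}.
By the averaging rule, the remaining part of $L_a$ contributes $-\frac12\E\big[|b_i|\,\I[d_i=2]\big]$, which is the third term. Thus
\begin{equation}
\E\big[L_a(\sigma^a)/d_a\big]=B(\mu).
\label{eq:LB}
\end{equation}

\subsubsection{Statements and proofs}

\begin{claim}\label{cl:dual}
Let $\delta=0$ and $J=\infty$. For every solution $\mu$, $\ \limsup_n\E\max O_\infty/|E|\le B(\mu)$.
\end{claim}

\begin{proof}
Let $\sigma$ satisfy the check $a$. It differs from $\sigma^a$ on an even set $S\subset\partial a$, which we split into pairs.
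Flipping one pair $\{i,j\}$ in $\sigma^a$ keeps the check satisfied.
By \eqref{eq:maxmarg}, this lowers $H_a$ by at least $2\max(|b_i|,|b_j|)\ge|b_i|+|b_j|$.
These losses add up, because $H_a$ is linear on satisfying configurations. Therefore
\[
L_a(\sigma^a)-L_a(\sigma)=H_a(\sigma^a)-H_a(\sigma)-\sum_{i\in S:\,d_i=2}|b_i|\ \ge0 .
\]
Any limit $\hat\sigma$ satisfies all checks. Equations \eqref{eq:split} and \eqref{eq:LB} then give $\val(\hat\sigma)\le B(\mu)$.
\end{proof}

\begin{claim}\label{cl:primal}
Let $\delta>0$ and $J<\infty$. For every solution $\mu$, $\ \liminf_n\E\max O_J/|E|\ge B(\mu)$.
\end{claim}

\begin{proof}
The field $s_i$ has no atoms and is independent of the messages entering $i$, so almost surely every $b_i$ is nonzero.
The configuration $\tilde\sigma_i=\sign b_i$ then coincides with $\sigma^a$ around every check.
By \eqref{eq:split} and \eqref{eq:LB}, $\val(\tilde\sigma)=B(\mu)$.
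It remains to show that $\val(\hat\sigma)\ge\val(\tilde\sigma)$ for any limit $\hat\sigma$.

Let $S$ be the set of edges $(i,a)$ with $\hat\sigma_i\ne\tilde\sigma_i$.
At each check, pair the edges of $S$ uniformly at random, leaving at most one unpaired.
There is an unpaired edge exactly when $\omega_a(\hat\sigma)\ne\omega_a(\tilde\sigma)$.
Declare each pair broken independently with probability $\varepsilon>0$.
Join two edges of $S$ if they share a variable or form an unbroken pair.
The resulting classes are paths, and they are almost surely finite.
For $e=(i,a)\in S$ put
\[
\gamma_e=\frac{s_i(\tilde\sigma_i-\hat\sigma_i)}{d_i}
-2J\big[\omega_a(\tilde\sigma)-\omega_a(\hat\sigma)\big]\,\I[e\text{ is unpaired}]
-2J\,\I[e\text{ is in a broken pair}].
\]
Each edge outside $S$ forms a class by itself and has $\gamma_e=0$.

Flip in $\hat\sigma$ the variables of one path.
A path in a tree visits each check at most once, so only the checks at its ends change parity.
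At an unpaired end, the change of the penalty term is the second term of $\gamma_e$.
At a broken end, it is at least $-2J$.
The objective thus changes by at least the sum of $\gamma_e$ over the path.
This change cannot be positive, so the averaging rule gives $\E\gamma_o\le0$.

On the other hand, averaging the second term of $\gamma_e$ over the edges of each check gives
\[
\E\gamma_o\ge\val(\tilde\sigma)-\val(\hat\sigma)-2J\varepsilon .
\]
Letting $\varepsilon\to0$ ends the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:main}]
Claims~\ref{cl:ground} and~\ref{cl:dual} give $\limsup_n\E\max O_\infty/|E|\le(\ell+\kappa)/2$.

For the converse, fix $J<\infty$ and $\delta>0$.
The right-hand sides of \eqref{eq:RS} define a weakly continuous map of the compact convex set of symmetric laws on $[-J,J]$ into itself.
By the Schauder--Tychonoff theorem it has a fixed point $\mu_\delta$.
Along a sequence $\delta\to0$, these laws converge to a solution $\mu_0$ of the model with $\delta=0$, and their Bethe values converge to $B(\mu_0)$.
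The perturbation changes $O_J$ by at most $\delta n$.
Claims~\ref{cl:primal} and~\ref{cl:identity} therefore give, for the original model,
\begin{equation}
\liminf_n\frac{\E\max O_J}{|E|}\ge B(\mu_0)\ge\frac{\ell+\kappa}2\qquad\text{for every }J<\infty .
\label{eq:soft}
\end{equation}

A maximizer of $O_J$ does at least as well as the constant codeword $\sigma\equiv1$, so it violates at most $n/J$ checks.
By Claim~\ref{cl:repair} in Appendix~\ref{app:repair}, it becomes a codeword after at most $[4r/J+\eta_r+o(1)]\,n$ flips.
Here $r$ is any positive integer, and $\eta_r\to0$ as $r\to\infty$.
Each flip lowers $\sum_is_i\sigma_i$ by at most $2$.
Letting $n$, then $J$, then $r$ tend to infinity, we deduce from \eqref{eq:soft} that $\E\max O_\infty/|E|\to(\ell+\kappa)/2$.

Since $|E|/n\to2/(1+\ell)$, equation \eqref{eq:dist} gives \eqref{eq:main} in expectation.
Changing one source bit changes the distortion by at most $1/n$, so the bounded differences inequality \cite{McD} gives convergence in probability.
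The last two assertions follow from Claims~\ref{cl:identity} and~\ref{cl:ground}.
\end{proof}

\section{The nature of the fields as the degree increases}
\label{sec:phase}

We now take $\ell=0$ and prove Claim~\ref{cl:phase}.
Integer fields correspond to a kink centered on a bond of the chain, and fields in $\Z+\frac12$ to a kink centered on a site.
The question is which position has the lower energy.

By Claim~\ref{cl:identity}, the kinks of an exact solution minimize $K$.
They satisfy \eqref{eq:EL}, so an exact solution always solves \eqref{eq:RS} with $J=\infty$.
At a minimizer, the second derivatives with respect to coordinates in $(-1,1)$ are
\begin{equation}
\frac{\partial^2K}{\partial v_j^2}=\frac1{\phi'(1-|x_j|)},\qquad
\frac{\partial^2K}{\partial v_j\partial v_{j+1}}=-\frac12 ,
\label{eq:hess}
\end{equation}
and every finite block of this matrix is positive semidefinite.

\subsection{Instability of the integer solution}
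\label{sec:inst}

Consider $P=\{p_k,p_{k+1}\}$ with $R\ge3/5$, so that we may take $k\ge5$.
For a solution supported on $\Z$, the kink $v^t$ does not depend on $t\in(0,1)$ and equals its mirror image.
Among such symmetric kinks, the infimum of $K$ is attained at one with $v_0\ge0$.
This follows from the existence argument of Claim~\ref{cl:ground}, after replacing $v_j$ by $|v_j|$ for $j\ge0$ and by $-|v_j|$ for $j<0$.
To prove (a), it suffices to show that this kink does not minimize $K$.

Suppose that it does, and put $g=1-x_0$.
By \eqref{eq:EL}, $1-v_0=\phi(g)$ and $g=1-\frac12(v_1-v_0)\ge1-\frac12\phi(g)$.
In particular $g\ge\frac12$ and $v_0<1$.
Since $\phi(g)\le g^{k-1}$, we get $g\ge g_*$, where $g_*\in(0,1)$ is the root of
\begin{equation}
2g_*+g_*^{k-1}=2 .
\label{eq:gstar}
\end{equation}
We have $k(1-1/k)^{k-1}>2$: the left side is $2.048$ for $k=5$, and it exceeds $k/e$ in general.
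Hence $g_*<1-1/k$, and
\begin{equation}
(k-1)g_*^{k-2}=\frac{2(k-1)(1-g_*)}{g_*}>2,\qquad kg_*^{k-1}=2k(1-g_*)>2 .
\label{eq:unstable}
\end{equation}
The number $\phi'(g_*)$ is a convex combination of these two quantities, so $\phi'(g)>2$.
But the block of \eqref{eq:hess} on $(v_{-1},v_0)$ is positive semidefinite only if $\phi'(g)\le2$.
This contradiction proves (a).

\subsection{Regular codes}

Let now $\phi(z)=z^q$ with $q=k-1\ge2$, and consider a solution with $J=\infty$ supported on $\frac12\Z$.
For integers $\nu\ge0$ put $g_\nu=\Prob(|h|>\nu/2)$ and $z_\nu=\Prob(|u|>\nu/2)$.
Both sequences are nonincreasing and tend to $0$.
Equation \eqref{eq:RS} reads
\begin{equation}
z_\nu=g_\nu^q,\qquad 2g_0=2-z_1+z_2,\qquad 2g_1=2-z_0+z_3,\qquad
2g_\nu=z_{\nu-2}+z_{\nu+2}\quad(\nu\ge2).
\label{eq:rec}
\end{equation}
In particular all $g_\nu$ are positive, and
\begin{equation}
g_1+g_2=1+\tfrac12(z_3+z_4),\qquad g_{\nu+2}\le\tfrac12(z_\nu+z_{\nu+2})\le z_\nu .
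\label{eq:easy}
\end{equation}

Let $e_\nu=z_\nu-z_{\nu+1}=\Prob(|u|=(\nu+1)/2)$ for $\nu\ge0$, and set $e_{-1}=2(1-z_0)$ and $e_{-2}=e_0$.
With the convention $g_{-1}=1$, let $\pi_\nu=\sum_{j=0}^{q-1}g_\nu^{\,j}g_{\nu+1}^{\,q-1-j}$ be the slope of $\phi$ between $g_{\nu+1}$ and $g_\nu$.
These slopes are positive and nonincreasing.
Subtracting consecutive equations in \eqref{eq:rec} gives
\begin{equation}
e_{-1}=\pi_{-1}e_1,\qquad e_\nu=\tfrac12\pi_\nu(e_{\nu-2}+e_{\nu+2})\quad(\nu\ge0).
\label{eq:e}
\end{equation}
It follows that the solution is supported on $\Z$ if $e_0=0$, and on $\Z+\frac12$ if $e_{-1}=0$. Otherwise we have the relations
\begin{align}
\pi_0\,(1+e_2/e_0)&=2&&\text{if }e_0>0,\label{eq:I}\\
\pi_1\,(\pi_{-1}+e_3/e_1)&=2&&\text{if }e_{-1}>0.\label{eq:II}
\end{align}
If $\pi_\nu\le1$ for some $\nu\ge2$, then by \eqref{eq:e} the sequence $e_{\nu-2},e_\nu,e_{\nu+2},\dots$ is convex.
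As it tends to $0$, it is nonincreasing. Using \eqref{eq:e} again,
\begin{equation}
e_\nu\le\pi_\nu e_{\nu-2}\qquad\text{whenever }\nu\ge2\text{ and }\pi_\nu\le1 .
\label{eq:tail}
\end{equation}

\subsubsection{Degrees three, four and five}

A solution supported on $\Z+\frac12$ has a kink with $v_0=0$ and $v_{\pm1}=\pm(1-z_2)$, where $g_2=\frac12(1+z_4)>\frac12$.
The block of \eqref{eq:hess} on $(v_{-1},v_0,v_1)$ is positive semidefinite only if $q^2g_2^{q-1}\le2$.
For $q=2,3,4$ we have $q^2g_2^{q-1}>q^22^{1-q}\ge2$, so this solution is not exact.
Together with (a), this proves (c).

For $k=3,4$, Appendix~\ref{app:low} shows that $e_{-1}>0$ implies both $\phi'(g_2)<1$ and $e_0=0$.
The exact solution of Claim~\ref{cl:ground} is therefore supported on $\Z$.

To prove uniqueness, take two solutions $z,z'$ supported on $\Z$ and set $y_j=z_{2j}-z'_{2j}$.
Both have $e_{-1}>0$, so the slope of $\phi$ between $g_{2j}$ and $g'_{2j}$ is at most $1$ for $j\ge1$.
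Then \eqref{eq:rec} gives $2|y_j|\le|y_{j-1}|+|y_{j+1}|$ for $j\ge1$.
The sequence $|y_j|$ is convex and tends to $0$, so it is nonincreasing.
Since $z_1=z_0$, the equation for $g_0$ gives $(2+\pi)y_0=\pi y_1$ for some slope $\pi\ge0$.
Hence $y_0=0$ and the two solutions coincide. This proves (b).

\subsubsection{Moving to degrees six and higher}

For $k\ge6$, an exact solution supported on $\frac12\Z$ has $e_0>0$ by (a).
Appendix~\ref{app:high} shows that this implies $e_{-1}=0$ and $g_1<0.601$.
The solution is thus supported on $\Z+\frac12$, and a minimizing kink has the form $v_{\pm j}=\pm(1-c_j)$ with $c_j=z_{2j}$ and $c_0=1$.

For any kink of this form with summable $c_j$, expanding the squares in \eqref{eq:K} and using $W(0)=\frac12-\frac1k$ gives
\begin{equation}
\frac{1-K(v)}2=\frac1{2k}+\sum_{j\ge0}\Big[\frac12c_jc_{j+1}-\psi(c_{j+1})\Big].
\label{eq:site}
\end{equation}
The trial kink with $c_1=2^{1-k}$ and $c_j=0$ for $j\ge2$ gives the lower bound in \eqref{eq:Dk}.

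For the minimizer, Young's inequality bounds the $j$th term of the sum by $(c_j/2)^k/k$.
The term $j=0$ is thus at most $1/(k2^k)$.
By \eqref{eq:easy}, $c_1\le0.601^q$ and $c_{j+1}\le c_j^q$.
So $qkc_2\le q(q+1)\,0.601^{q^2}<10^{-4}$, and $c_{j+1}\le c_j/2$ for $j\ge1$.
Finally $c_1=[(1+c_2)/2]^q$, which gives
\[
\sum_{j\ge1}(c_j/2)^k\le\frac{2^{-k^2}(1+c_2)^{qk}}{1-2^{-k}}\le2\cdot2^{-k^2}.
\]
This proves (d).

\section{Conclusion}

We have determined the distortion of binary cycle codes for a uniform source, with or without leaves, on random graphs and on any other graphs with the same local limit.
Every zero-temperature RS solution gives a lower bound, and the largest of these bounds is exact.
Finding it amounts to minimizing the energy of one kink.
On regular codes, the optimal kink is centered on a bond for $k=3,4$, is asymmetric for $k=5$, and is centered on a site for $k\ge6$.
Integer fields describe only the first position, which explains why they fail at high rates.

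For mixed profiles with $R<3/5$, formula \eqref{eq:main} holds, but we have not located the rate at which the kink leaves the bond.
Our proof also relies on the decomposition of the difference of two configurations into paths.
It does not apply to variables of degree three or to codes over $\mathrm{GF}(q)$ with $q>2$, and it does not address the predictions of \cite{BBCR} for those models.

\appendix

\section{Repairing violated checks}
\label{app:repair}

\begin{claim}\label{cl:repair}
Let $\cG_n$ converge locally to $\mathcal T$. There are numbers $\eta_r\to0$ such that, for each $r\ge1$, any configuration violating $w$ checks becomes a codeword after at most $4rw+[\eta_r+o(1)]\,n$ flips. The term $o(1)$ does not depend on the configuration.
\end{claim}

\begin{proof}
Form a multigraph whose vertices are the checks and one extra vertex $\star$.
A variable of degree two is a link between its checks, and a leaf is a link from its check to $\star$.
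Let $T$ be the set of odd-degree vertices of the subgraph $\{i:\sigma_i=-1\}$.
Then $|T|\le w+1$, and $T$ has even size in each connected component.
Flipping any set of links whose odd-degree vertices are $T$ produces a codeword.

Call a vertex \emph{thin} if its ball of radius $r$ has fewer than $r^2$ vertices, and let $N_r$ be the number of thin vertices.
Choose a maximal set of \emph{centers} at mutual distances larger than $4r$.
Every vertex is within $4r$ of a center, and the balls of radius $2r$ around the centers are disjoint.

Take a center whose component contains another center, and a geodesic of length $r$ starting from it.
If some vertex of the geodesic is not thin, the ball of radius $2r$ around the center has at least $r^2$ vertices.
Otherwise this ball contains $r+1$ thin vertices.
The number of such centers is therefore at most $(m+1)/r^2+N_r/(r+1)$.

Assign each vertex to a nearest center.
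Two centers whose cells are adjacent are at distance at most $8r+1$.
The centers of each component can thus be connected by a subgraph, and these subgraphs have in total at most $9(m+1)/r+8N_r$ links.

Join each vertex of $T$ to its center by a shortest path, and add these paths modulo $2$.
The parity that remains to be corrected is carried by an even set of centers in each component, so it can be corrected inside the connecting subgraphs.
The total number of flips is at most $4r(w+1)+9(m+1)/r+8N_r$.

Since $m\le n$, it remains to check that $\limsup_nN_r/n\to0$ as $r\to\infty$.
If $\ell=0$, the checks of $\mathcal T$ form a branching process with at least one child per individual, bounded offspring and mean larger than one.
Its generations grow exponentially almost surely \cite{KeSt}, so the probability that the root check is thin tends to $0$.
If $\ell>0$, a non-backtracking walk from the root check meets a leaf within $r-1$ steps with probability at least $1-(1-\ell)^{r-1}$.
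In $\cG_n$, the ball of radius $r$ then contains all the neighbors of $\star$, whose number is of order $n$.
In both cases local convergence gives the required limit.
\end{proof}

\section{Estimates for degrees three and four}
\label{app:low}

We assume $e_{-1}>0$ and prove that $\phi'(g_2)<1$ and $e_0=0$.
In both cases, \eqref{eq:II} confines the solution to a region where \eqref{eq:I} cannot hold.
If $e_0>0$, we write $\rho=e_4/e_2$, so that \eqref{eq:e} gives
\begin{equation}
\frac{e_2}{e_0}=\frac{\pi_2}{2-\pi_2\rho}.
\label{eq:ratio}
\end{equation}

\subsection{Degree three}

Here $\pi_\nu=g_\nu+g_{\nu+1}$.
From \eqref{eq:rec} we have $z_2\ge g_0^4/4$ and $z_1=2-2g_0+z_2$.
Hence $\pi_3\ge\frac12(z_1+z_2)\ge1-g_0+g_0^4/4$.
Also $\pi_1\ge1$ by \eqref{eq:easy}, and $e_3/e_1\ge\pi_3/2$ by \eqref{eq:e}.
So \eqref{eq:II} implies $2\ge1+g_0+\pi_3/2$, and thus $g_0^4\le4(1-g_0)$.
This forces $g_0<0.87$ and $z_0<0.757$.

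Inequality \eqref{eq:easy} can be written in the two forms
\[
(1-g_{\nu+2})^2\ge1-z_\nu,\qquad g_{\nu+2}\le\frac{g_\nu^2}{2-g_{\nu+2}} .
\]
The first gives $g_2<0.51$ and then $g_4<0.14$.
Therefore $g_2=\frac12(z_0+z_4)<0.39$, and $\phi'(g_2)<1$.
The second form now gives $g_4\le0.21g_2$ and $g_5\le0.21g_3$.
The function $2-2g+g^4/4$ decreases on $[0,1]$, so $z_1>0.4$ and $g_3>0.2$.
We have obtained
\[
g_3\le g_2<2g_3,\qquad g_2^2+g_3^2\le\tfrac59\pi_2^2,\qquad \pi_2<0.78,\qquad \pi_4<0.17 .
\]
Adding equations in \eqref{eq:rec} gives
\[
\pi_0+\pi_2-2=\tfrac12(z_2+z_3+z_4+z_5)\le\tfrac12(1+0.21^2)\,\tfrac59\,\pi_2^2<0.291\,\pi_2^2 .
\]
If $e_0>0$, then $\rho<0.17$ by \eqref{eq:tail}, and equations \eqref{eq:I} and \eqref{eq:ratio} give instead
\[
\pi_0+\pi_2-2=\frac{(1-\rho)\,\pi_2^2}{2+(1-\rho)\pi_2}\ge\frac{0.83\,\pi_2^2}{2+0.83\times0.78}>0.31\,\pi_2^2 .
\]
Hence $e_0=0$.

\subsection{Degree four}

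Here $\pi_\nu=g_\nu^2+g_\nu g_{\nu+1}+g_{\nu+1}^2$, and $\pi_1\ge\frac34(g_1+g_2)^2\ge\frac34$.
So \eqref{eq:II} gives $1+g_0+g_0^2\le\frac83$, which forces $g_0<0.885$ and $z_0<0.694$.
From $2g_0+z_0\ge2g_0+z_1\ge2$ we also get $g_0>0.77$.

We now use $g_{\nu+2}\le z_\nu$ and $2g_2=z_0+z_4$ in turn:
\[
g_2<0.694,\qquad g_4<0.335,\qquad g_2<0.366,\qquad g_4<0.05,\qquad g_2<0.348 .
\]
In particular $\phi'(g_2)<1$, $z_2<0.0422$ and $\pi_4<0.0075$.
The convex function $g^3-2g+2$ is below $0.9232$ on $[0.77,0.885]$, so
\[
z_0+z_1=g_0^3-2g_0+2+z_2<0.966,\qquad g_2+g_3=\tfrac12(z_0+z_1+z_4+z_5)<0.484 .
\]
A symmetric, increasing, convex function of $(g_2,g_3)$ is therefore bounded by its value at $(0.348,0.136)$.
This gives $z_2+z_3<0.045$ and $\pi_2<0.187$.

Let $y=g_0+g_1$. By \eqref{eq:rec}, $2y+z_0+z_1=4+z_2+z_3$.
Since $y^3/4\le z_0+z_1<1$, we get $1.5<y<1.555$.
The identity $z_0+z_1=y(3\pi_0-2y^2)$ then yields
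\[
3\pi_0\le\frac{4.045}{y}+2y^2-2<5.439 ,
\]
because the middle expression increases on this interval.
If $e_0>0$, then \eqref{eq:tail} and \eqref{eq:ratio} give $e_2/e_0<0.094$.
Thus $\pi_0(1+e_2/e_0)<1.813\times1.094<2$, contradicting \eqref{eq:I}. Hence $e_0=0$.

\section{Estimates for degrees six and higher}
\label{app:high}

We assume $q\ge5$ and $e_0>0$, and prove that $g_1<0.601$ and $e_{-1}=0$.
The roles of \eqref{eq:I} and \eqref{eq:II} are now exchanged.

\subsection{The weight at zero is small}

We first show that $z_0>4/5$. We may assume $g_0<1$.
Since $e_0>0$, we have $g_0>g_1\ge1-z_0/2$.
In particular $g_0>g_*$, with $g_*$ defined in \eqref{eq:gstar}.
By convexity, the slope of $\phi$ between $1-z_0/2$ and $g_0$ is at most $\pi_0$, and $\pi_0\le2$ by \eqref{eq:I}.
After rearranging, this says $2(1-g_0)\le(1-z_0/2)^q$. Equivalently $A(g_0)\le0$, where
\[
A(g)=\ln[2(1-g)]-q\ln(1-g^q/2),\qquad A(g_*)=0 .
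\]
The derivative $A'$ has the sign of $Q(g)=q^2g^{q-1}(1-g)+g^q-2$.
Since $Q'(g)=qg^{q-2}[q(q-1)-(q^2-1)g]$, the function $Q$ first increases and then decreases.
By \eqref{eq:gstar} and \eqref{eq:unstable},
\[
Q(g_*)=\tfrac12g_*\big[(qg_*^{q-1})^2-4\big]>0 .
\]
So $A$ first increases and then decreases on $[g_*,1)$.

Equation \eqref{eq:gstar} gives $g_*^q\le2/3$, so the point $g'=0.8^{1/q}$ lies above $g_*$.
The inequality $A(g')>0$ reads $2(1-0.8^{1/q})>0.6^q$.
It holds for $q=5$, where the two sides are $0.087\ldots$ and $0.077\ldots$.
It persists for larger $q$, because $q(1-0.8^{1/q})$ increases and $q\,0.6^q$ decreases.
Thus $A>0$ on $(g_*,g']$, which proves $z_0>4/5$.

\subsection{The weight at zero vanishes}

We have $g_3<1$, since otherwise \eqref{eq:rec} would force $z_\nu=1$ for all odd $\nu$.
By \eqref{eq:easy}, $2g_3\le1+g_3^5$.
The convex function $1+g^5-2g$ vanishes at $1$ and is negative at $0.52$, so $g_3<0.52$.
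Then $g_1=1-\frac12z_0+\frac12z_3<0.62$, which gives $g_3\le z_1<0.1$ and $z_3<10^{-5}$.
Consequently
\[
g_1<0.60001,\qquad g_1+g_2<1.00001,\qquad \pi_3\le q\,10^{1-q}\le\min(1,10^{-4}q).
\]
The function $\phi'$ is convex and increasing, and $g_2\le g_1$. Therefore
\[
q\pi_1\le\frac q2\big[\phi'(g_1)+\phi'(g_2)\big]\le\frac{q^2}2\big(0.601^{q-1}+0.4^{q-1}\big)<1.96 .
\]
The last bound holds at $q=5$, and the expression decreases with $q$.
If $e_{-1}>0$, then \eqref{eq:II}, \eqref{eq:tail} and $\pi_{-1}\le q$ give
\[
2\le\pi_1(q+\pi_3)<1.96\times1.0001 ,
\]
which is false. Hence $e_{-1}=0$.

\end{document}
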